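\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The price of adaptation in regularized hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized tests decide whether a linear feature of the unknown in a statistical inverse problem is positive, given a bound on the norm of the unknown. The best of these tests depends on the unknown itself, and its data-driven substitute needs two samples. We study how closely any test can follow this oracle. For an arbitrary norm, we give a one-sample test whose type II error has the same exponential rate as that of the oracle. Uniformly in the unknown, however, the oracle cannot in general be matched. For Hilbert norms, our main result determines the unavoidable loss for every bounded forward operator, every feature and every noise level, up to constants depending only on level and power. The optimal test is built from Tikhonov regularization. The loss is a power of the noise level in mildly ill-posed problems, with a phase transition in the exponent, and a power of its logarithm in severely ill-posed ones.
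\end{abstract}

\section{Introduction}

\subsection{Setup}

Let $T:\V\to\Y$ be a bounded linear operator from a real normed space to a separable real Hilbert space. We observe
\begin{equation}
Y=Tu^\dagger+\sigma Z,
\end{equation}
where $\sigma>0$ is known and $Z$ is Gaussian white noise on $\Y$. For a feature $\phi\in\V^*\setminus\{0\}$, we test
\begin{equation}
H_0:\ip{\phi,u^\dagger}\le0\qquad\text{vs.}\qquad H_1:\ip{\phi,u^\dagger}>0
\end{equation}
under the following a priori information, which is in force throughout.

\begin{ass}
The unknown $u^\dagger$ lies in the closed unit ball $B$ of $\V$.
\end{ass}

This covers the Gaussian setting of Kretschmann, Wachsmuth and Werner \cite{KWW}, with the dual norm as their norm $\nm{\cdot}_{\V'}$. We do not assume $\phi\in\overline{\ran T^*}$. The hypothesis in \cite{KWW} is the smaller set $B_0:=\{u\in B:\ip{\phi,u}=0\}$. All our tests keep their level on the whole of $H_0$, whereas all our lower bounds use the level only on $B_0$. We write $Q$ and $q_\alpha$ for the standard normal distribution function and its $\alpha$-quantile, and fix $0<\alpha<\beta<1$.

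\subsection{Oracle tests and adaptation}

The regularized test of \cite{KWW} with probe $\Phi\in\Y\setminus\{0\}$ rejects if $\ip{Y,\Phi}>\sigma q_{1-\alpha}\nm\Phi+\nm{T^*\Phi-\phi}_{\V^*}$. It has level $\alpha$ and power $Q(q_\alpha-J_{Tu^\dagger}(\Phi)/\sigma)$, where
\[
J_y(\Phi):=\frac{\nm{T^*\Phi-\phi}_{\V^*}-\ip{y,\Phi}}{\nm\Phi}.
\]
Theorems 3.2 and 3.4 of \cite{KWW} show that a best probe exists. The resulting \emph{oracle test} is at least as powerful as the unregularized one, but it depends on $u^\dagger$. Theorem 4.4 of \cite{KWW} therefore selects a probe from one sample and tests on a second, and shows that the power tends to $1$ as $\sigma\to0$. Two questions remain.
\begin{itemize}
\item[(Q1)] Does one sample suffice? This is raised in \cite[Section 7]{KWW}, together with the problem of choosing the parameter of a plug-in test from the data.
\item[(Q2)] How close to the oracle can a test come without knowing $u^\dagger$?
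\end{itemize}
To make (Q2) precise, let
\[
d(u):=\inf_{v\in B_0}\nm{T(u-v)}.
\]
We will see that the oracle has power $Q(q_\alpha+d(u^\dagger)/\sigma)$, so it reaches power $\beta$ once $d(u^\dagger)$ is a fixed multiple of $\sigma$. We define the \emph{price of adaptation} $R^*(\sigma)$ as the infimum of all $R>0$ for which a single level $\alpha$ test has power at least $\beta$ at every $u\in B$ with $\ip{\phi,u}>0$ and $d(u)\ge R\sigma$.

We answer (Q1) for every norm, and we determine $1+R^*(\sigma)$ up to constants for every Hilbert norm. For example, if $T$ has singular values of order $j^{-a}$ and $\phi$ has modulus of continuity of order $\epsilon^r$ with $0<r<1$, then
\begin{equation}\label{eq:rate}
R^*(\sigma)\asymp\sigma^{-\frac{1-r}{1+4a\vartheta}},\qquad\vartheta:=\max\Big\{1-r,\frac1{1+4a}\Big\}.
\end{equation}

The closest continuation of \cite{KWW} is \cite{KW}. It gives power bounds for Bayesian regularized tests under source conditions, but the tests that approach the oracle there depend on $u^\dagger$. Minimax inference for linear functionals goes back to \cite{Don}, and adaptation between convex classes is studied in \cite{CL}. Armstrong and Koles\'ar \cite{AK} show that minimax procedures over symmetric classes are nearly efficient at sufficiently smooth elements, such as the centre. The loss that we find occurs near the boundary of $B$ instead. Benchmarks for each individual function, like $d(u)$, are used under shape constraints in \cite{CLX}.

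Our problem is also one of testing a convex hypothesis against separated alternatives. Rates are known for simple hypotheses \cite{IS,ISS,WW}, for Euclidean balls and, up to logarithms, orthants \cite{BCG}, and for Sobolev-type balls \cite{Car,Gut}. These do not yield $R^*$, because our alternative lies in the same ball as the hypothesis and differs from it only through $\phi$. We use three standard tools: unbiased quadratic statistics and priors with random signs \cite{IS}, and a scan over parameters in the spirit of Lepski\u\i\ \cite{Lep}.

\subsection{Outline}

Section \ref{sec:one} identifies the power of the oracle and treats general norms. Section \ref{sec:main} states the main theorem for Hilbert norms. The optimal test is constructed in Section \ref{sec:upper}, and the matching lower bound is proved in Section \ref{sec:lower}. Section \ref{sec:rates} derives explicit rates, and Section \ref{sec:concl} lists what remains open.

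\section{Regularized testing with a single sample}\label{sec:one}

We first show that the oracle is optimal among all tests. This is a case of the classical theory of testing convex Gaussian hypotheses, see \cite{Bur,AK}.

\begin{prop}\label{prop:oracle}
Let $u\in B$ with $\ip{\phi,u}>0$. No level $\alpha$ test has power above $Q(q_\alpha+d(u)/\sigma)$ at $u$. If $d(u)>0$, then $\min_\Phi J_{Tu}(\Phi)=-d(u)$, so the oracle attains this bound.
\end{prop}

\begin{proof}
The bound follows from the Neyman--Pearson lemma for $u$ against each $v\in B_0$. It implies $J_{Tu}\ge-d(u)$. Let $d(u)>0$, and let $e$ be the unit vector pointing to $Tu$ from its projection onto $\overline{TB_0}$. Then $\sup_{v\in B_0}\ip{T^*e,v}=\ip{e,Tu}-d(u)$. By the Hahn--Banach theorem, this supremum equals $\nm{T^*e-c\phi}_{\V^*}$ for some $c\in\mathbb R$. Evaluating $T^*e-c\phi$ at $u$ gives $c\ip{\phi,u}\ge d(u)$. Hence $c>0$ and $J_{Tu}(e/c)=-d(u)$.
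\end{proof}

Fix an orthonormal basis of $\Y$. Let $\Pi_n$ be the projection onto the span $\Y_n$ of its first $n$ elements, and put $d_n(u):=\inf_{v\in B_0}\nm{\Pi_nT(u-v)}$. Choose $c_n$ such that $\mathbb P[\nm{\Pi_nZ}>c_n]=\alpha/(n(n+1))$. Let $\Psi$ reject if
\[
\inf_{\Phi\in\Y_n\setminus\{0\}}J_Y(\Phi)<-\sigma c_n\quad\text{for some }n.
\]
For each $n$, this is a test based on a confidence ball, as in \cite{BCG}.

\begin{thm}\label{thm:one}
The test $\Psi$ has level $\alpha$. If $u\in B$, $\ip{\phi,u}>0$ and $d_n(u)>0$, then its power at $u$ is at least $Q(d_n(u)/\sigma-c_n)$. If $u\in B$, $\ip{\phi,u}>0$ and $d(u)>0$, then
\begin{equation}\label{eq:exponent}
\lim_{\sigma\to0}\sigma^2\log\mathbb P_u[\Psi=0]=-d(u)^2/2,
\end{equation}
which is the exponent of the oracle. Moreover,
\begin{equation}\label{eq:general}
R^*(\sigma)\le C_{\alpha,\beta}\inf_{n\ge1}\big(\sqrt n+\nm{(I-\Pi_n)T}/\sigma\big).
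\end{equation}
\end{thm}

\begin{proof}
Under $H_0$ we have $J_{Tu^\dagger}\ge0$, so $J_Y\ge-\sigma\nm{\Pi_nZ}$ on $\Y_n$. A union bound gives the level. Proposition \ref{prop:oracle} for $\Pi_nT$ yields $\Phi_n\in\Y_n$ with $J_{Tu}(\Phi_n)=-d_n(u)$. Then $-J_Y(\Phi_n)\sim\mathcal N(d_n(u),\sigma^2)$, which gives the power bound. If $\Phi^\dagger$ minimizes $J_{Tu}$, then $J_{Tu}(\Pi_n\Phi^\dagger)\to-d(u)$, so $d_n(u)\to d(u)$. Letting first $\sigma\to0$ and then $n\to\infty$ gives the upper bound in \eqref{eq:exponent}, and Proposition \ref{prop:oracle} gives the lower bound. Finally, \eqref{eq:general} follows from $d(u)\le d_n(u)+2\nm{(I-\Pi_n)T}$ and $c_n\le C_\alpha\sqrt n$.
\end{proof}

\begin{rem}
The two-sample power bound of \cite[Theorem 4.4]{KWW} certifies at most $d(u)^2/18$ in place of $d(u)^2/2$. Indeed, with $x=\tau/C_{\mathcal Z}$ in the notation used there, its two factors give exponents of at most $x^2/2$ and $(d(u)-x)_+^2/8$.
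\end{rem}

The order $\sqrt n$ in \eqref{eq:general} cannot be improved for general norms. The proof is a soft covering argument in the sense of \cite{Wyn}.

\begin{prop}\label{prop:banach}
For all large $n$, there are a normed subspace $\V$ of $\Y=\mathbb R^{n+1}$ and a feature $\phi$ such that the inclusion $T$ satisfies $R^*(1)\ge\sqrt n/40$.
\end{prop}

\begin{proof}
Draw $x_1,\dots,x_M,y_1,\dots,y_M$ independently and uniformly from $\{\pm1/10\}^n$, where $M=\lceil e^{n/20}\rceil$. By Hoeffding's inequality, all inner products between different draws have modulus at most $n/200$, except with probability $4M^2e^{-n/8}\to0$. Let $\bar P$ be the mixture of $\mathcal N(x,I)$ over the whole cube, and let $\xi$ have its one-dimensional marginal law. The expected $\chi^2$-divergence of $M^{-1}\sum_i\mathcal N(x_i,I)$ from $\bar P$ is at most
\[
M^{-1}\big(1+\mathbb E\tanh^2(\xi/10)\big)^n\le M^{-1}(1.0101)^n\to0,
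\]
and the same holds for the $y_j$. So we can fix the points such that the bound on inner products holds and the two mixtures are $o(1)$ apart in total variation.

Let $B$ be the convex hull of the points $\pm(x_i,0)$ and $\pm(y_j,\epsilon)$, where $\epsilon=(\beta-\alpha)/2$. Let $\V$ be its span and $\phi$ the last coordinate. For large $n$, every level $\alpha$ test has average power below $\beta$ over the points $(y_j,\epsilon)$. A convex combination in $B_0$ gives weight at most $1/2$ to $(y_j,\epsilon)$, so its inner product with $(y_j,0)$ is at most $3n/400$. As $\nm{y_j}^2=n/100$, this gives $d((y_j,\epsilon))\ge\sqrt n/40$.
\end{proof}

\section{Optimal adaptive testing}\label{sec:main}

We now turn to Hilbert norms, which include Sobolev bounds and spectral source conditions.

\begin{ass}\label{ass:H}
$\V$ is a Hilbert space, $\phi$ is identified with a unit vector of $\V$, and $T\phi\ne0$.
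\end{ass}

Scaling $\phi$ does not change the problem, and $T\phi=0$ would give $d\equiv0$. In Sections \ref{sec:main}--\ref{sec:lower} we replace $T$ by $T/\sigma$, so that the noise level is $1$. Put
\[
\V_0:=\phi^\perp,\qquad T_0:=T|_{\V_0},\qquad S_0:=T_0^*T_0,\qquad b:=T\phi.
\]
For a Borel set $I\subset(0,\infty)$, let $\nu(I)\in\{0,1,\dots,\infty\}$ be the rank of the spectral projection $\mathbf 1_I(S_0)$. It equals the rank of $\mathbf 1_I(T_0T_0^*)$. If $T$ is compact, then $\nu$ counts the squared singular values of $T_0$. For $s,\delta>0$ define
\[
k(s)^2:=\min_{w\in\V_0}\big\{\nm{b-T_0w}^2+s^2\nm w^2\big\},\qquad
\gamma(s,\delta):=\frac{k(s)}s\min\Big\{\frac1{k(1/\delta)},\frac{k(s)}s\Big\}.
\]
The function $k$ is positive, continuous and nondecreasing, and $k(s)/s$ is nonincreasing. Hence $\gamma(s,\delta)/\delta$ is nonincreasing in $\delta$.

\begin{defn}
A number $R\ge1$ is \emph{critical} if there are $0<s\le\nm{T_0}$ and $0<\delta\le1$ such that $R\le s\delta^2$ and one of the following holds:
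\begin{itemize}
\item[(A)] $\gamma(s,\delta)\ge\delta^2$ and $\nu([R^2/\delta^2,Rs])\ge R^4$;
\item[(B)] $\gamma(s,\delta)\ge R/s$ and $\int_{[s^2\delta^2,\infty)}x^{-2}\,d\nu(x)\ge\delta^4$.
\end{itemize}
Let $\rho^*$ be the supremum of $1$ and all critical numbers.
\end{defn}

\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass:H} holds. There are $c,C>0$, depending only on $\alpha$ and $\beta$, such that
\[
c\rho^*\le1+R^*(\sigma)\le C\rho^*.
\]
The upper bound is attained by the nonrandomized one-sample test of Section \ref{sec:upper}. The lower bound holds for all tests, including randomized ones.
\end{thm}

\begin{rem}
The following picture guides the proof. The difficult unknowns lie near a unit vector $T_0^*\Phi$ with $\nm\Phi\approx1/s$, and they have a component of norm $\delta$ that is hidden by the noise. An undetectable change of the feature shifts the squared norm by about $\gamma(s,\delta)$. In case (A), this shift pays for a signal of size $R$ that is spread over $R^4$ directions. In case (B), the squared norm cannot be estimated accurately enough to reveal the shift.
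\end{rem}

For $\lambda>0$ and $y\in\Y$ we write
\begin{align*}
E_\lambda&:=(T^*T+\lambda)^{-1},&\kappa_\lambda&:=\ip{\phi,E_\lambda\phi}^{1/2},&\ell_\lambda(y)&:=\ip{y,TE_\lambda\phi}/\kappa_\lambda,\\
M_\lambda&:=\lambda(T_0T_0^*+\lambda)^{-1},&W_\lambda(y)&:=\ip{y,M_\lambda y}-\lambda.
\end{align*}
Thus $\kappa_\lambda\ell_\lambda(Y)$ is the Tikhonov plug-in estimator of the feature.

\begin{lem}\label{lem:tik}
\begin{enumerate}
\item[(i)] $W_\lambda(y)=\min_{w\in\V_0}\{\nm{y-T_0w}^2+\lambda(\nm w^2-1)\}$. Moreover, $k(s)^2=\ip{b,M_{s^2}b}$, $\kappa_\lambda^{-2}=k(\sqrt\lambda)^2+\lambda$ and $|\ell_\lambda(y)|\le\nm y$.
\item[(ii)] Let $u\in B$. If $\ip{\phi,u}\le0$, then $W_\lambda(y)\le\nm{y-Tu}^2+\ell_\lambda(y)_-^2$. If $\ip{\phi,u}\ge0$, the same holds with $\ell_\lambda(y)_+^2$.
\item[(iii)] $|\ip{\Phi,b}|\le(s^2\nm\Phi^2+\nm{T_0^*\Phi}^2)^{1/2}k(s)/s$ for all $\Phi\in\Y$, with equality for $\Phi=M_{s^2}b$.
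\item[(iv)] $\lambda E_\lambda$ differs from $\lambda(S_0+\lambda)^{-1}\oplus0$ by a rank one operator of norm at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two identities in (i) follow by completing the square, and $\nm{TE_\lambda\phi}\le\kappa_\lambda$ gives the bound on $\ell_\lambda$. The functional $F(w)=\nm{y-Tw}^2+\lambda(\nm w^2-1)$ is minimized over $\V$ by $\hat w=E_\lambda T^*y$. Its minimum over $\{\ip{\phi,w}=c\}$ is $F(\hat w)+(c/\kappa_\lambda-\ell_\lambda(y))^2$. Taking $y=0$ and $c=1$ gives the formula for $\kappa_\lambda$. Taking $c=0$ gives $W_\lambda(y)=F(\hat w)+\ell_\lambda(y)^2$. Then (ii) follows by taking $c=\ip{\phi,u}$, since $F(u)\le\nm{y-Tu}^2$.

Part (iii) is the Cauchy--Schwarz inequality for $T_0T_0^*+s^2$. For (iv), $\V_0$ and $E_\lambda\phi$ are orthogonal with respect to $T^*T+\lambda$. Hence $E_\lambda-(S_0+\lambda)^{-1}\oplus0=\kappa_\lambda^{-2}E_\lambda\phi\otimes E_\lambda\phi$, and this operator lies between $0$ and $E_\lambda\le1/\lambda$.
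\end{proof}

\section{Construction of the adaptive test}\label{sec:upper}

The test is $\max\{\Psi_1,\Psi_2\}$, where $\Psi_1$ is a plug-in test and $\Psi_2$ is quadratic. Both depend on a constant $K\ge700$, which is fixed at the end. In this section $C$ denotes absolute constants. For $u\in B$ we put $g:=Tu$ and $t:=\ip{\phi,u}$. If $N\ge0$ has finite rank, then $\ip{Y,NY}-\tr N$ has mean $\ip{g,Ng}$ and variance $4\nm{Ng}^2+2\nm N_{\rm HS}^2$. We combine this with Chebyshev's inequality without further mention.

\subsection{A plug-in test with a data-driven parameter}

For $\mu\in\mathcal D:=\{1,2,4,\dots\}$, let
\[
\tau_\mu:=\inf\Big\{\tau>0:\int_{(\tau,\infty)}x^{-2}\,d\nu\le\mu^{-2}\Big\},\qquad P_\mu:=\mathbf 1_{(\tau_\mu,\infty)}(S_0)\oplus0.
\]
By monotone convergence, the inequality also holds at $\tau=\tau_\mu$. So $P_\mu$ has finite rank, and it decreases with $\mu$. Put
\[
N_\mu:=\mu TE_\mu P_\mu E_\mu T^*,\qquad\hat A_\mu:=\mu-\ip{Y,N_\mu Y}+\tr N_\mu.
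\]
With $u_\mu:=E_\mu T^*Tu$, the mean of $\hat A_\mu$ is $A_\mu:=\mu(1-\nm{P_\mu u_\mu}^2)$. Let $\hat\mu$ be the largest $\mu\in\mathcal D$ with $\hat A_\mu\le K$. The test $\Psi_1$ rejects if $\hat\mu$ exists and $\ell_{\hat\mu}(Y)>K$.

\begin{lem}\label{lem:A}
For $u\in B$ and $\mu\le\mu'$ in $\mathcal D$,
\[
\Var\hat A_\mu\le4A_\mu+8,\qquad|\ell_\mu(g)-t/\kappa_\mu|\le\sqrt{A_\mu},\qquad A_\mu/\mu\le2A_{\mu'}/\mu'.
\]
\end{lem}

\begin{proof}
Since $E_\mu T^*TE_\mu\le E_\mu$, Lemma \ref{lem:tik}(iv) and the choice of $\tau_\mu$ give $\nm{N_\mu}_{\rm HS}\le\nm{\mu P_\mu E_\mu P_\mu}_{\rm HS}\le2$. Let $p=P_\mu u_\mu$, $\Phi=N_\mu g=\mu TE_\mu p$ and $a=\ip{\Phi,g}=\mu\nm p^2\le\mu$. Then
\[
\nm{T^*\Phi}^2+\mu\nm\Phi^2=\mu^2\ip{p,T^*TE_\mu p}\le\mu a,\qquad a\le\nm{T^*\Phi}.
\]
Hence $\nm\Phi^2\le a(\mu-a)/\mu\le A_\mu$, which proves the variance bound.

Next, $|\kappa_\mu\ell_\mu(g)-t|=\mu|\ip{\phi,E_\mu u}|\le\kappa_\mu\mu\ip{u,E_\mu u}^{1/2}$. The second claim follows from
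\[
\mu\ip{u,E_\mu u}=\nm u^2-\ip{u,u_\mu}\le1-\nm{u_\mu}^2\le A_\mu/\mu.
\]
Finally, the spectral theorem gives $\nm{u_\mu-u_{\mu'}}^2\le\nm{u_\mu}^2-\nm{u_{\mu'}}^2$. Therefore
\begin{align*}
A_\mu/\mu&=1-\nm{u_\mu}^2+\nm{(I-P_\mu)u_\mu}^2\\
&\le1-\nm{u_\mu}^2+2\big(\nm{u_\mu}^2-\nm{u_{\mu'}}^2\big)+2\nm{(I-P_{\mu'})u_{\mu'}}^2\le2A_{\mu'}/\mu'.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:psi1}
The test $\Psi_1$ has level $C/K$. Its power at $u\in B$ is at least $1-C/K$ unless
\begin{equation}\label{eq:fail}
t\,k(\sqrt\mu)\le2K\quad\text{for all }\mu\in\mathcal D\text{ with }A_\mu\le K/2.
\end{equation}
\end{lem}

\begin{proof}
As $A_1\le1$ and $A_\mu/\mu\to1$, there is a largest $\mu_0\in\mathcal D$ with $A_{\mu_0}\le K/2$. We have $\mathbb P[\hat A_{\mu_0}>K]\le C/K$. By Lemma \ref{lem:A}, $A_{2^j\mu_0}>2^{j-3}K$ for $j\ge1$. If $A_\mu>2K$, then $\mathbb P[\hat A_\mu\le K]\le20/A_\mu$, and these probabilities sum to at most $C/K$.

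Thus, with probability at least $1-C/K$, we have $\mu_0\le\hat\mu\le8\mu_0$ and $A_{\hat\mu}\le2K$, and also $|\ell_\mu(Z)|\le\sqrt K$ for the four values $\mu_0\le\mu\le8\mu_0$. On this event,
\[
|\ell_{\hat\mu}(Y)-t/\kappa_{\hat\mu}|\le\sqrt{2K}+\sqrt K\le K.
\]
Both claims follow, since $1/\kappa_{\hat\mu}\ge k(\sqrt\mu)$ for all $\mu\le\mu_0$.
\end{proof}

\subsection{A quadratic test}

Put $\rho:=2\rho^*$, so that $\rho$ is not critical. For $\lambda\in2^{\mathbb Z}$, let
\[
\tau'_\lambda:=\inf\Big\{\tau>0:\int_{(\tau,\infty)}\frac{\lambda^2\,d\nu}{(x+\lambda)^2}\le2\rho^4\Big\},\qquad M'_\lambda:=M_\lambda\mathbf 1_{(\tau'_\lambda,\infty)}(T_0T_0^*).
\]
Then $M'_\lambda$ has finite rank, $\nm{M'_\lambda}_{\rm HS}^2\le2\rho^4$, and $\tau'_\lambda$ is nondecreasing in $\lambda$. The statistic
\[
\hat W_\lambda:=\ip{Y,M'_\lambda Y}-\tr M'_\lambda-\lambda
\]
has mean $W'_\lambda:=\ip{g,M'_\lambda g}-\lambda\le W_\lambda(g)$. Let $\hat\lambda$ be the largest $\lambda\in2^{\mathbb Z}$ with $\hat W_\lambda\ge-K\rho^2$. The test $\Psi_2$ rejects if $\hat\lambda$ exists and
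\[
\hat W_\lambda>K\rho^2(\hat\lambda/\lambda)^{1/2}\quad\text{and}\quad\ell_\lambda(Y)\ge0\qquad\text{for some }\lambda\in2^{\mathbb Z}.
\]
The ratio $W'_\lambda/\lambda$ is nonincreasing, is at least $-1$, and tends to $-1$ as $\lambda\to\infty$. So there is a largest $\lambda_0\in2^{\mathbb Z}$ with $W'_{\lambda_0}\ge-K\rho^2/2$.

\begin{lem}\label{lem:psi2}
For every $u\in B$, we have $\lambda_0/2\le\hat\lambda\le4\lambda_0$ with probability at least $1-C/K$. The test $\Psi_2$ has level $C/K$.
\end{lem}

\begin{proof}
We have $2M_\lambda-M_{2\lambda}=M_\lambda M_{2\lambda}$ and $M_\lambda\le M_{2\lambda}\le2M_\lambda$. Together with $\tau'_\lambda\le\tau'_{2\lambda}$, this gives
\begin{equation}\label{eq:concave}
\nm{M_\lambda g}^2\le2W_\lambda(g)-W_{2\lambda}(g),\qquad
\max\big\{\nm{M'_\lambda g}^2,\tfrac12\nm{M'_{2\lambda}g}^2\big\}\le2W'_\lambda-W'_{2\lambda}.
\end{equation}
For $\lambda=\lambda_0/2$, the number $a=W'_\lambda+K\rho^2$ is at least $3K\rho^2/4$, and $\nm{M'_\lambda g}^2\le2a$. Hence $\mathbb P[\hat W_\lambda<-K\rho^2]\le(8a+4\rho^4)/a^2\le C/K$. For $\lambda=2^j\lambda_0$ with $j\ge3$, we have $W'_\lambda\le-2^{j-2}K\rho^2$ and $W'_{\lambda/2}<0$. Hence $\nm{M'_\lambda g}^2\le2|W'_\lambda|$ and $\mathbb P[\hat W_\lambda\ge-K\rho^2]\le C2^{-j}/K$. This proves the first claim.

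Now let $t\le0$ and fix $\lambda$. Write $M'_\lambda g=\nm{M'_\lambda g}e$ with a unit vector $e$, and put $\xi=\ip{Z,e}$ and $y=g+\xi e$. Then
\[
W_\lambda(y)\ge\ip{y,M'_\lambda y}-\lambda\ge W'_\lambda+2\ip{Z,M'_\lambda g}.
\]
If $\ell_\lambda(Y)\ge0$, then $\ell_\lambda(y)\ge-|\xi|-|\ell_\lambda(Z)|$, and Lemma \ref{lem:tik}(ii) gives
\[
\hat W_\lambda\le\xi^2+\big(|\xi|+|\ell_\lambda(Z)|\big)^2+\ip{Z,M'_\lambda Z}-\tr M'_\lambda.
\]
The right-hand side has second moment at most $C\rho^4$. On the event of the first claim, a rejection at $\lambda$ requires $\lambda\le4\lambda_0$ and $\hat W_\lambda>K\rho^2(\lambda_0/2\lambda)^{1/2}$. These probabilities sum to at most $CK^{-2}\sum_{\lambda\le4\lambda_0}\lambda/\lambda_0\le C/K^2$.
\end{proof}

\subsection{Power of the combined test}

The next lemma shows that $\Psi_2$ detects whatever $\Psi_1$ may miss.

\begin{lem}\label{lem:power}
There is $C_K$, depending only on $K$, with the following property. If $L\ge C_K$, and $u\in B$ satisfies $t>0$, $d(u)\ge L\rho$ and \eqref{eq:fail}, then $\Psi_2$ has power at least $1-C/K-C_K/L$ at $u$.
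\end{lem}

\begin{proof}
The constants in $\lesssim$ depend only on $K$, and $L$ is taken large in terms of $K$.

\emph{Step 1: a nearby point of the hypothesis.}
The ratio $W_\lambda(g)/\lambda$ is continuous and decreases to $-1$. If it were never positive, Lemma \ref{lem:tik}(i) would give $d(u)\le\sqrt\lambda$ for all $\lambda>0$. So $W_{\lambda_*}(g)=0$ for some $\lambda_*>0$. Put
\[
z:=M_{\lambda_*}g,\qquad w:=T_0^*z/\lambda_*,\qquad D:=\nm z,\qquad s_*:=\lambda_*/D,\qquad\Gamma:=1-\ip{w,u}.
\]
Then $g=z+T_0w$ and $\lambda_*=\ip{z,g}=D^2+\lambda_*\nm w^2$. Hence $\nm w^2=1-D/s_*$, so $w\in B_0$ and $D\ge d(u)\ge L\rho$. Expanding the square gives
\begin{equation}\label{eq:budget}
\nm{u-w}^2+(1-\nm u^2)+D/s_*=2\Gamma.
\end{equation}
In particular, $0<\Gamma\le2$ and $t^2\le2\Gamma$. Also $\lambda_*=\ip{z,g}=\lambda_*\ip{w,u}+t\ip{z,b}$, so Lemma \ref{lem:tik}(iii) gives
\[
\Gamma/t=\ip{z,b}/\lambda_*\le\sqrt2\,k(s_*)/s_*.
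\]

As $A_1\le1$, condition \eqref{eq:fail} yields $tk(1)\le2K$. With $s_1=\max\{1,\nm{T_0}\}$ we have $M_{s_1^2}\ge1/2$, so $\nm b\le\sqrt2\,k(s_1)\le\sqrt2\,s_1k(1)$. Thus $L\le D\le\nm g\le(1+3K)s_1$, which forces $s_1=\nm{T_0}$. Further, $s_*(s_*-D)=s_*^2\nm w^2\le\nm{T_0}^2$, so $s_*\le D+\nm{T_0}\lesssim\nm{T_0}$. Hence $s:=\min\{s_*,\nm{T_0}\}$ satisfies
\begin{equation}\label{eq:gain}
s\le s_*\lesssim s,\qquad\Gamma/t\le\sqrt2\,k(s)/s,\qquad t\le2\sqrt2\,k(s)/s,\qquad D\lesssim s\Gamma.
\end{equation}

\emph{Step 2: the feature is small.}
The sets
\[
\{\delta'\in(0,1]:\gamma(s,\delta')\ge\delta'^2\},\qquad
\Big\{\delta'\in(0,1]:\int_{[s^2\delta'^2,\infty)}x^{-2}\,d\nu\ge\delta'^4\Big\}
\]
are empty or are intervals with left endpoint $0$. Let $\delta_A$ and $\delta_B$ be their suprema, with $\sup\emptyset=0$, and put $\delta:=\max\{\sqrt{\Gamma/2},\delta_A,\delta_B\}\le1$. We claim that
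\begin{equation}\label{eq:small}
t\,k(1/\delta)\lesssim1.
\end{equation}
For $\delta=1$ this was shown in Step 1. Otherwise, let $\mu$ be the largest element of $\mathcal D$ with $\mu<\delta^{-2}$. Since $\delta<\mu^{-1/2}\le1$,
\[
\mu\Gamma\le2,\qquad\tau_\mu\le s^2/\mu,\qquad\gamma(s,\mu^{-1/2})<1/\mu.
\]
Put $\eta=(\mu\ip{u,E_\mu u})^{1/2}$. The spectral theorem gives
\[
\nm u^2-\nm{u_\mu}^2\le2\eta^2,\qquad\nm{u-u_\mu}\le\eta,\qquad\nm{(I-P_\mu)w}^2\le\tau_\mu/s_*^2\le1/\mu.
\]
With \eqref{eq:budget}, we obtain
\[
A_\mu\le\mu\big(2\Gamma+2\eta^2+(\eta+\sqrt{2\Gamma}+\mu^{-1/2})^2\big)\le19+5\mu\eta^2.
\]
Now decompose $u=(u-w)+T^*z/\lambda_*-(\Gamma/t)\phi$. The triangle inequality for the norm $\mu\ip{\cdot,E_\mu\cdot}^{1/2}$ gives
\[
\sqrt\mu\,\eta\le\sqrt{2\mu\Gamma}+\mu/s_*+\mu\kappa_\mu\Gamma/t.
\]
The first term is at most $2$, and the second is at most $2\mu\Gamma/D\le4$. The inequality $\gamma(s,\mu^{-1/2})<1/\mu$ says that $\mu k(s)/s<k(\sqrt\mu)$ or $\mu k(s)/s<\sqrt\mu$. In both cases $\mu\kappa_\mu k(s)/s<1$, so by \eqref{eq:gain} the third term is at most $\sqrt2$. Therefore $A_\mu\le339\le K/2$, and \eqref{eq:fail} applies to $\mu$. This proves \eqref{eq:small}, because $k(1/\delta)\le\sqrt2\,k(\sqrt\mu)$.

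\emph{Step 3: few directions matter.}
By \eqref{eq:gain} and \eqref{eq:small},
\[
L\rho/s\le D/s\lesssim\Gamma\lesssim\min\{\gamma(s,\delta),\delta^2\}.
\]
If $\delta=\delta_B$, then $\rho$ would be critical by (B) for the pair $(s,\delta/2)$, since $\gamma(s,\delta/2)\ge\gamma(s,\delta)/2$. So $\delta=\sqrt{\Gamma/2}$ or $\delta=\delta_A$. In either case, $\gamma(s,\delta)\ge c\delta^2$ for some $c=c(K)\in(0,1]$.

Then $\delta_1:=c\delta$ satisfies $\gamma(s,\delta_1)\ge\delta_1^2$. For large $L$ we have $\delta_2:=\sqrt{\rho/s}\le\delta_1$, and hence $\gamma(s,\delta_2)\ge\delta_2^2$ as well. As $\rho$ is not critical, (A) fails for $(s,\delta_1)$ and (B) fails for $(s,\delta_2)$. With $\tau:=\rho^2/\delta_1^2\le\rho s$, this means
\[
\nu([\tau,\rho s])<\rho^4,\qquad\int_{[\rho s,\infty)}x^{-2}\,d\nu<\rho^2/s^2.
\]
Choose $\lambda\in2^{\mathbb Z}\cap(\rho s/2,\rho s]$. These two bounds imply $\tau'_\lambda\le\tau$.

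\emph{Step 4: detection.}
Let $\Pi=\mathbf 1_{[0,\tau]}(T_0T_0^*)$, so that $\Pi\le2M_\tau$. Write $g=T_0w+T_0(u-t\phi-w)+tb$. Then
\[
\nm{\Pi g}\le\tau/s_*+\sqrt{2\tau\Gamma}+\sqrt2\,t\,k(\sqrt\tau)\lesssim\rho.
\]
Here we used $\tau\le\rho s$, $\Gamma\le2\delta^2$, $k(\sqrt\tau)\le(\rho/c)k(1/\delta)$ and \eqref{eq:small}. Consequently $W_\lambda(g)-W'_\lambda\le\nm{\Pi g}^2\lesssim\rho^2$.

On the other hand, $\rho/D\lesssim\lambda/\lambda_*\le\rho/D\le1/2$. The resolvent identity and $W_{\lambda_*}(g)=0$ give
\[
W:=W_\lambda(g)\ge\frac\lambda{\lambda_*}\Big(1-\frac\lambda{\lambda_*}\Big)D^2\gtrsim\rho D\ge L\rho^2.
\]
So $W'_\lambda\ge3W/4$ for large $L$. Since $W_{2\lambda}(g)\ge0$, \eqref{eq:concave} gives $\Var\hat W_\lambda\le8W+4\rho^4$. Lemma \ref{lem:tik}(ii) gives $\ell_\lambda(g)\ge\sqrt W$. Hence $\hat W_\lambda\ge W/2$ and $\ell_\lambda(Y)\ge0$ with probability at least $1-C_K/L$.

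Finally, \eqref{eq:concave} gives $W_{2\lambda_*}(g)\le-D^2<-K\rho^2/2$, so $\lambda_0<2\lambda_*$. By Lemma \ref{lem:psi2}, $\hat\lambda$ exists and is at most $8\lambda_*$ with probability at least $1-C/K$. In that case, the critical value at $\lambda$ is $\lesssim\rho^2(D/\rho)^{1/2}\le\rho D/\sqrt L$. For large $L$ this is less than $W/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Choose first $K$ and then $L$ large in terms of $\alpha$ and $\beta$. By Lemmas \ref{lem:psi1}--\ref{lem:power}, the test $\max\{\Psi_1,\Psi_2\}$ has level $\alpha$, and it has power at least $\beta$ whenever $t>0$ and $d(u)\ge2L\rho^*$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix $0<\epsilon\le1/10$ with $\alpha+\epsilon<\beta(1-25\epsilon^2)$. Let $R$ be critical with parameters $s$ and $\delta$. It suffices to show $R^*\ge cR$ when $R$ is large in terms of $\epsilon$. Note that $1/s\le\delta^2/R$.

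\emph{A base point.}
By Lemma \ref{lem:tik}(iii), there is $\Phi_1$ with $s^2\nm{\Phi_1}^2+\nm{T_0^*\Phi_1}^2=1$ and $\ip{\Phi_1,b}=k(s)/s$. As $s\le\nm{T_0}$, there is $\Phi_2$ with $\nm{T_0^*\Phi_2}=1$, $\nm{\Phi_2}\le2/s$ and $\ip{\Phi_2,b}\ge0$. By the intermediate value theorem, some $\Phi=\Phi_1+a\Phi_2$ with $a\in[0,2]$ satisfies
\[
e:=T_0^*\Phi,\quad\nm e=1,\qquad\nm\Phi\le5/s,\qquad p:=\ip{\Phi,b}\ge k(s)/s.
\]
Write $b=T_0f+z$, where $f$ is the minimizer in the definition of $k(1/\delta)$. Then $\ip{e,f}=p-\ip{\Phi,z}$. If $0<tp\le\eta\gamma(s,\delta)$, then $t\le\eta\min\{1/k(1/\delta),p\}$, and therefore
\begin{equation}\label{eq:t}
t\nm z\le\eta,\qquad t\nm f\le\eta\delta,\qquad t^2\le\eta tp,\qquad|t\ip{e,f}-tp|\le5\eta/s.
\end{equation}

\emph{A random perturbation.}
Every finite-dimensional subspace of $\V_0$ has an orthonormal basis $(e_j)$ with orthogonal images $T_0e_j$. Put $x_j=\nm{T_0e_j}^2$ and $h=\sum_j\zeta_jh_je_j$, where the $\zeta_j$ are independent uniform signs. The subspace and the $h_j$ are chosen below, subject to
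\begin{equation}\label{eq:hidden}
\sum_jx_j^2h_j^4\le\epsilon^4.
\end{equation}
Then $\mathbb E\ip{e,h}^2=\mathbb E\ip{\Phi,T_0h}^2\le\epsilon^2\nm\Phi^2$. So the event $G=\{|\ip{e,h}|\le1/s\}$ has probability at least $1-25\epsilon^2$.

In each case we construct a deterministic $v_0\in B_0$ and a random $u$ such that
\begin{equation}\label{eq:pair}
\ip{\phi,u}=t>0,\quad Tu=Tv_0+T_0h+tz,\quad t\nm z\le\epsilon,\qquad u\in B\text{ and }d(u)\ge cR\text{ on }G.
\end{equation}
This is enough. The mixture over the shifts $T_0h$ has $\chi^2$-divergence $\prod_j\cosh(x_jh_j^2)-1\le e^{\epsilon^4/2}-1$ from the unshifted law. The shift $tz$ changes the law by at most $\epsilon/2$ in total variation. A test with level $\alpha$ at $v_0$ therefore has average rejection probability at most $\alpha+\epsilon$ over $u$. By the choice of $\epsilon$, its power is less than $\beta$ for some outcome in $G$.

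\emph{Case (A).}
Take a subspace of dimension $n=\lceil R^4\rceil$ in the range of $\mathbf 1_{[R^2/\delta^2,Rs]}(S_0)$, and put $x_jh_j^2=\epsilon^2/\sqrt n$. Then \eqref{eq:hidden} holds, $\nm h^2\le2\epsilon^2\delta^2$ and $\nm{T_0h}\ge\epsilon R$. Define $t$ by $tp=\epsilon\delta^2$, so that \eqref{eq:t} holds with $\eta=\epsilon$. Let
\[
v_0=e,\qquad u=e+h-tf+t\phi.
\]
On $G$, and for large $R$,
\[
\nm u^2=1+2\ip{e,h}-2t\ip{e,f}+\nm{h-tf}^2+t^2\le1+3/s-2\epsilon\delta^2+7\epsilon^2\delta^2\le1.
\]
To bound $d(u)$, let $v\in B_0$ and $\Delta=\nm{T_0(e+h-v)}$. On $G$,
\[
\tfrac12\nm{e-v}^2\le1-\ip{e,v}=\ip{\Phi,T_0(e+h-v)}-\ip{e,h}\le(5\Delta+1)/s.
\]
The projection $\mathbf 1_{[0,Rs]}(T_0T_0^*)$ fixes $T_0h$. Applying it gives
\[
\epsilon R\le\Delta+\sqrt{Rs}\,\nm{e-v}\le\Delta+\sqrt{2R(5\Delta+1)}.
\]
For $R\ge100/\epsilon^2$, this forces $\Delta\ge\epsilon^2R/100$. Hence $d(u)\ge\epsilon^2R/100-\epsilon$, and \eqref{eq:pair} holds.

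\emph{Case (B).}
Take a finite-dimensional subspace of the range of $\mathbf 1_{[s^2\delta^2,\infty)}(S_0)$ with $X:=\sum_jx_j^{-2}\ge\delta^4$. The whole range will do if its dimension is finite, and otherwise any subspace of large enough dimension will do. Put $h_j^2=\epsilon^2\delta^2/(x_j^2X)$. Then \eqref{eq:hidden} holds and $\nm h=\epsilon\delta$. Moreover, $h=T_0^*\Phi_h$ with $\nm{\Phi_h}\le\nm h/(s\delta)=\epsilon/s$.

Define $t$ by $tp=\epsilon^3R/s\le\epsilon^3\delta^2$, so that \eqref{eq:t} holds with $\eta=\epsilon^3$. Put $\theta=(1-\epsilon^2\delta^2-t^2-2/s)^{1/2}$, which is at least $0.9$ for large $R$. Let
\[
v_0=\theta e+tf,\qquad v=\theta e+h,\qquad u=v+t\phi.
\]
By \eqref{eq:t},
\[
\nm{v_0}^2\le1-\epsilon^2\delta^2-2/s+2\epsilon^3\delta^2+10\epsilon^3/s+\epsilon^6\delta^2\le1.
\]
On $G$ we have $1-t^2-4/s\le\nm v^2\le1-t^2$, so $u\in B$. The probe $\Phi'=\theta\Phi+\Phi_h$ satisfies $T_0^*\Phi'=v$ and $\nm{\Phi'}\le6/s$. Lemma \ref{lem:tik}(iii) gives $|\ip{\Phi_h,b}|\le\sqrt2\,\epsilon p$. Hence, for every $v'\in B_0$,
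\[
\ip{\Phi',T(u-v')}\ge t\ip{\Phi',b}+\nm v^2-\nm v\ge(\theta-\sqrt2\,\epsilon)tp-t^2-4/s\ge tp/2-4/s.
\]
Thus $d(u)\ge(\epsilon^3R/2-4)/6$, and \eqref{eq:pair} holds again.
\end{proof}

\section{Mildly and severely ill-posed problems}\label{sec:rates}

We return to the unscaled operator, fix $T$ and $\phi$, and let $\sigma\to0$. Constants may now depend on $T$ and $\phi$. Let
\[
\omega(\epsilon):=\sup\{\ip{\phi,u}:u\in B,\ \nm{Tu}\le\epsilon\}
\]
be the modulus of continuity of the feature. For compact $T$, let $\varsigma_1\ge\varsigma_2\ge\dots$ be its singular values. If $\varsigma_j\asymp j^{-a}$ and the squared coefficients of $\phi$ in the singular basis are of order $j^{-1-2ar}$ with $0<r<1$, then $\omega(\epsilon)\asymp\epsilon^r$.

\begin{cor}
Suppose Assumption \ref{ass:H} holds, and let $a>0$ and $0<r<1$.
\begin{enumerate}
\item[(i)] If $\varsigma_j\asymp j^{-a}$ and $\omega(\epsilon)\asymp\epsilon^r$, then \eqref{eq:rate} holds.
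\item[(ii)] If $j^{-a}\log(1/\varsigma_j)$ has a finite positive limit and $\omega(\epsilon)\gtrsim\epsilon^r$, then $R^*(\sigma)\asymp(\log(1/\sigma))^{1/(4a)}$.
\item[(iii)] We always have $1+R^*(\sigma)\lesssim\omega(\sigma)/\sigma$, so the price is bounded if $\phi\in\ran T^*$. If $T$ is not compact, then $1+R^*(\sigma)\asymp\omega(\sigma)/\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $k$, $\gamma$ and $\nu$ belong to $T/\sigma$. Comparing the two constraints in $\omega$ with the sum of their squares gives $\omega(\epsilon)\asymp\epsilon\ip{\phi,(T^*T+\epsilon^2)^{-1}\phi}^{1/2}$. By Lemma \ref{lem:tik}(i) and the monotonicity of $k(s)/s$, it follows that $k(s)\asymp s/\omega(\sigma s)$ for $\sigma s\le\nm T$. As $\omega\le1$,
\begin{equation}\label{eq:gamma}
\gamma(s,\delta)\asymp\frac{\delta\,\omega(\sigma/\delta)}{\omega(\sigma s)}\qquad\text{for }1\le1/\delta\le s\le\nm{T_0}/\sigma.
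\end{equation}
The parameters of every critical $R$ lie in this range. Both (A) and (B) imply
\begin{equation}\label{eq:crit}
R\le s\gamma(s,\delta),\qquad\nu([R^2,\infty))\ge R^4.
\end{equation}
For compact $T$, the $j$-th singular value of $T_0$ lies in $[\varsigma_{j+1},\varsigma_j]$.

Ad (i). We have $\gamma\asymp\delta^{1-r}s^{-r}$ and $\nu([y^2,\infty))\lesssim(\sigma y)^{-1/a}$. Let $R$ be critical.

In case (B), put $y=s\delta$. Then $R\lesssim y^{1-r}$ and $y(y\delta)^{4a}\lesssim1/\sigma$. Inserting $y\delta\ge R$ gives
\begin{equation}\label{eq:first}
R\lesssim\sigma^{-(1-r)/(1+4a(1-r))}.
\end{equation}
Inserting $\delta\gtrsim\sigma y$ instead gives $R\lesssim\sigma^{-(1-r)(1+4a)/(1+8a)}$. The smaller of these two bounds is the rate in \eqref{eq:rate}.

In case (A), we have $\delta^{1+r}s^r\lesssim1$ and $R^{1+4a}\lesssim\delta/\sigma$. With $R\le s\delta^2$, the first inequality gives $\delta\lesssim R^{-r/(1-r)}$, and then the second gives \eqref{eq:first}. The first inequality also gives $R\lesssim s^{(1-r)/(1+r)}\lesssim\sigma^{-(1-r)/(1+r)}$. This suffices when $\vartheta>1-r$, because then $r>4a\vartheta$.

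Conversely, let $y=c\sigma^{-1/(1+4a\vartheta)}$, $\delta=y^{\vartheta-1}$ and $s=y^{2-\vartheta}$ with a small constant $c$. Then $s\le c/\sigma$, since $\vartheta\ge1/(1+4a)$. For a large fixed $C$ we have $\nu([y^2,Cy^2])\gtrsim(\sigma y)^{-1/a}$. The integral in (B) is therefore $\gtrsim c^{-(1+4a\vartheta)/a}\delta^4$, which exceeds $\delta^4$ for small $c$. As $s\gamma\asymp y^{1-r}\le y^\vartheta=s\delta^2$, a small multiple of $y^{1-r}$ is critical.

Ad (ii). The upper bound follows from \eqref{eq:crit}. For the lower bound, take $s=\nm{T_0}/\sigma$ and $\delta=c\sigma^{r/(1+r)}$. By \eqref{eq:gamma}, $\gamma\ge\delta^2$ for small $c$, and $s\delta^2$ grows like a power of $1/\sigma$. Condition (A) counts the singular values of $T_0$ in
\[
\big[c^{-1}R\,\sigma^{1/(1+r)},\ (R\nm{T_0}\sigma)^{1/2}\big].
\]
For $1\le R\le(\log(1/\sigma))^{1/(4a)}$, their number is $\gtrsim(\log(1/\sigma))^{1/a}$. So a small multiple of $(\log(1/\sigma))^{1/(4a)}$ is critical.

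Ad (iii). Since $\omega(\epsilon)/\epsilon$ is nonincreasing, $\delta\omega(\sigma/\delta)\le\omega(\sigma)$ and $\omega(\sigma s)\gtrsim\sigma s$. The upper bound now follows from \eqref{eq:gamma} and \eqref{eq:crit}. If $T$ is not compact, take $s=\nm{T_0}/\sigma$ and a fixed $\delta$ so small that $\nu([s^2\delta^2,\infty))=\infty$. Then $s\gamma\asymp\omega(\sigma)/\sigma\lesssim s\delta^2$. By (B), a small multiple of $\omega(\sigma)/\sigma$ is critical as soon as it is at least $1$.
\end{proof}

\begin{rem}
For $a=1$ and $r=1/2$, the price is of order $\sigma^{-1/6}$, whereas the general bound \eqref{eq:general} gives $\sigma^{-1/3}$. Two samples are equivalent to one sample with noise level $\sigma/\sqrt2$. The lower bounds of the corollary therefore apply to two-sample tests as well.
\end{rem}

\section{Conclusion and outlook}\label{sec:concl}

One sample is enough to attain the error exponent of the oracle at every fixed unknown, for any norm. Uniformly in the unknown there is a price, and for Hilbert norms Theorem \ref{thm:main} determines it in all cases up to constants. No compactness, decay rate or range condition is needed. The optimal test combines a plug-in test with a data-driven parameter and a quadratic test.

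For a given non-Hilbert norm, such as the $L^1$-norm in the simulations of \cite{KWW}, we have only the upper bound \eqref{eq:general}. In dimension $n$, the worst price is of order $\sqrt n$ by Proposition \ref{prop:banach}, whereas for Hilbert norms it is $O(n^{1/4})$ by \eqref{eq:crit}. A general formula must therefore use finer information on the geometry of the ball, and we leave it open. We have also not optimized the constants of Section \ref{sec:upper}, which would have to be calibrated before numerical use.

\begin{thebibliography}{99}
\bibitem{AK} T.~B. Armstrong and M.~Koles\'ar, Optimal inference in a class of regression models, \emph{Econometrica} 86 (2018), 655--683.
\bibitem{BCG} G.~Blanchard, A.~Carpentier and M.~Gutzeit, Minimax Euclidean separation rates for testing convex hypotheses in $\mathbb R^d$, \emph{Electron. J. Stat.} 12 (2018), 3713--3735.
\bibitem{Bur} M.~V. Burnashev, On the minimax detection of an inaccurately known signal in a white Gaussian noise background, \emph{Theory Probab. Appl.} 24 (1979), 107--119.
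\bibitem{CL} T.~T. Cai and M.~G. Low, An adaptation theory for nonparametric confidence intervals, \emph{Ann. Statist.} 32 (2004), 1805--1840.
\bibitem{CLX} T.~T. Cai, M.~G. Low and Y.~Xia, Adaptive confidence intervals for regression functions under shape constraints, \emph{Ann. Statist.} 41 (2013), 722--750.
\bibitem{Car} A.~Carpentier, Testing the regularity of a smooth signal, \emph{Bernoulli} 21 (2015), 465--488.
\bibitem{Don} D.~L. Donoho, Statistical estimation and optimal recovery, \emph{Ann. Statist.} 22 (1994), 238--270.
\bibitem{Gut} M.~Gutzeit, Minimax $L_2$-separation rate in testing the Sobolev-type regularity of a function, arXiv:1901.00880.
\bibitem{ISS} Yu.~I. Ingster, T.~Sapatinas and I.~A. Suslina, Minimax signal detection in ill-posed inverse problems, \emph{Ann. Statist.} 40 (2012), 1524--1549.
\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer, 2003.
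\bibitem{KWW} R.~Kretschmann, D.~Wachsmuth and F.~Werner, Optimal regularized hypothesis testing in statistical inverse problems, \emph{Inverse Problems} 40 (2024), 015013.
\bibitem{KW} R.~Kretschmann and F.~Werner, Maximum a posteriori testing in statistical inverse problems, \emph{Inverse Probl. Imaging} 19 (2025), 1268--1301.
\bibitem{Lep} O.~V. Lepski\u\i, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{WW} Y.~Wei and M.~J. Wainwright, The local geometry of testing in ellipses: tight control via localized Kolmogorov widths, arXiv:1712.00711.
\bibitem{Wyn} A.~D. Wyner, The common information of two dependent random variables, \emph{IEEE Trans. Inform. Theory} 21 (1975), 163--179.
\end{thebibliography}

\end{document}
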